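\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\I}{\mathsf I}
\newcommand{\LL}{\mathsf L}
\newcommand{\G}{\mathsf G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}

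\title{The optimal exponent in the spectral obstruction to low-dimensional embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A=(a_{ij})$ be an $n\times n$ symmetric stochastic matrix with second-largest eigenvalue $\lambda_2(\A)$. We prove that if $x_1,\ldots,x_n$ are vectors in a normed space $X$, then
$$
\dim(X)\ge \frac1{\pi^2e^2}\exp\left(\frac\pi2\cdot\frac{1-\lambda_2(\A)}{\sqrt n}\bigg(\frac{\sum_{i,j}\|x_i-x_j\|^2}{\sum_{i,j}a_{ij}\|x_i-x_j\|^2}\bigg)^{\frac12}\right),
$$
and that $\pi/2$ is the best possible constant in the exponent. This is the sharp form of a theorem of Naor. We also find the order of the second term, and the optimal exponent for every prescribed value of the absolute spectral gap; the latter is a complete elliptic integral. It follows that the optimal distortion in the $k$-dimensional average John theorem is $\sqrt{(2/\pi)\log k}+o(1)$. The exponents do not change when squares are replaced by $p$th powers, which refutes a conjecture of Naor on embeddings into $\ell_p(X)$. The extremal examples are built from Reed--Solomon codes.
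\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a symmetric stochastic matrix of order $n\ge2$, with eigenvalues $1=\lambda_1(\A)\ge\ldots\ge\lambda_n(\A)$. Unless stated otherwise we assume that $\lambda_2(\A)<1$. Our first result is the following.

\begin{theorem}\label{thm:main}
Let $\A=(a_{ij})\in M_n(\R)$ be symmetric and stochastic, and let $(X,\|\cdot\|)$ be a finite-dimensional normed space. If $x_1,\ldots,x_n\in X$ are not all equal, then
\begin{equation}\label{eq:main}
\dim(X)\ge \frac1{\pi^2e^2}\exp\left(\frac\pi2\cdot\frac{1-\lambda_2(\A)}{\sqrt n}\bigg(\frac{\sum_{i=1}^n\sum_{j=1}^n\|x_i-x_j\|^2}{\sum_{i=1}^n\sum_{j=1}^na_{ij}\|x_i-x_j\|^2}\bigg)^{\frac12}\right).
\end{equation}
The statement becomes false if $\pi/2$ is replaced by a larger number, whatever positive constant is placed in front of the exponential.
\end{theorem}

Naor~\cite{Nao17} proved~\eqref{eq:main} with an unspecified universal constant in the exponent (and with prefactor $1/2$). That constant governs the power of $n$ in the resulting lower bounds on the dimension needed to embed an expander.

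Theorem~\ref{thm:main} has a more precise and more general form. Write $[n]=\{1,\ldots,n\}$. A stochastic matrix $\A=(a_{ij})$ is \emph{reversible} with respect to a probability measure $\mu$ of full support on $[n]$ if $\mu_ia_{ij}=\mu_ja_{ji}$ for all $i,j$. For $p\in[1,\infty)$ and a normed space $X$, let $R_p(\A,X)$ be the least $R$ such that
$$
\forall\, x_1,\ldots,x_n\in X,\qquad \bigg(\sum_{i,j}\mu_i\mu_j\|x_i-x_j\|^p\bigg)^{\frac1p}\le R\bigg(\sum_{i,j}\mu_ia_{ij}\|x_i-x_j\|^p\bigg)^{\frac1p}.
$$
In the notation of nonlinear spectral gaps~\cite{MN14}, $R_p(\A,X)^p=\gamma(\A,\|\cdot\|^p)$. Define
$$
\Gamma_p(k)=\sup\big\{(1-\lambda_2(\A))R_p(\A,X):\ \A\text{ is reversible and }\dim(X)\le k\big\}.
$$
Below, logarithms are natural. The symbols $\lesssim,\gtrsim,\asymp,O(\cdot)$ hide positive universal constants, unless a dependence is indicated by a subscript or in the text.

\begin{theorem}\label{thm:two terms}
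There are universal constants $c,C,k_0>0$ such that for all $k\ge k_0$ and $p\in[1,\infty)$,
\begin{equation}\label{eq:two terms}
\frac2\pi\log k-C\sqrt[3]{\log k}\le\Gamma_p(k)\le\frac2\pi\log k-c\sqrt[3]{\log k}+12p.
\end{equation}
The lower bound holds already for normalized adjacency matrices of Cayley graphs.
\end{theorem}

The examples behind Theorem~\ref{thm:two terms} have $\lambda_2(\A)\to1$, so one may ask for the optimal exponent when the gap is prescribed. We answer this for every value of the absolute spectral gap. Put $\lambda_*(\A)=\max_{i\ge2}|\lambda_i(\A)|$, and for $\lambda\in(0,1)$ let
$$
\Gamma_p(k,\lambda)=\sup\big\{R_p(\A,X):\ \A\text{ is reversible},\ \lambda_*(\A)\le\lambda\text{ and }\dim(X)\le k\big\}.
$$
The answer is given by the complete elliptic integral
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)=\int_0^{\frac\pi2}\frac{\sigma\ud\theta}{\sqrt{1+\sigma^2\sin^2\theta}},\qquad\text{where}\qquad\sigma=\frac{1-\lambda^2}{2\lambda}.
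\end{equation}
It satisfies $\Lambda(\lambda)\sim\frac\pi2(1-\lambda)$ as $\lambda\to1$, and $\Lambda(\lambda)\sim\log(1/\lambda)$ as $\lambda\to0$.

\begin{theorem}\label{thm:fixed}
For every $\lambda\in(0,1)$, every $p\in[1,\infty)$ and all $k\ge k_0(\lambda,p)$,
$$
\frac{\log k}{\Lambda(\lambda)}-\Gamma_p(k,\lambda)\asymp_\lambda\sqrt[3]{\log k}.
$$
\end{theorem}

We next describe two geometric consequences of Theorem~\ref{thm:two terms}. Let $D_k$ be the infimum of those $D$ with the following property. For every normed space $X$ of dimension at most $k$ and every Borel probability measure $\mu$ on $X$, there is $F:X\to\ell_2$ that satisfies $\|F(x)-F(y)\|_2\le D\sqrt{\|x-y\|}$ for all $x,y\in X$, and
$$
\iint\|F(x)-F(y)\|_2^2\ud\mu(x)\ud\mu(y)\ge\iint\|x-y\|\ud\mu(x)\ud\mu(y).
$$
Naor's \emph{average John theorem}~\cite{Nao21} asserts that $D_k\asymp\sqrt{\log k}$. We determine $D_k$ up to an additive error that tends to zero.

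\begin{corollary}\label{cor:john}
For all sufficiently large $k$ we have
$$
\sqrt{\frac2\pi\log k}-D_k\asymp\frac1{\sqrt[6]{\log k}}.
$$
\end{corollary}

For the second consequence, let $\G$ be a connected $\Delta$-regular graph on $n$ vertices, where $\Delta\ge3$, and let $\A_\G$ be its normalized adjacency matrix. Suppose that $\G$ embeds into $\ell_p(X)$ with \emph{average distortion} $D\ge1$. This means that some map from $\G$ to $\ell_p(X)$ is $D$-Lipschitz for the shortest-path metric and does not decrease the sum of all pairwise distances. A ball of radius $r$ in $\G$ has at most $\Delta^{r+1}$ vertices, so the average distance in $\G$ is at least $\log_\Delta n-O(1)$. Summing over coordinates gives $R_p(\A_\G,\ell_p(X))=R_p(\A_\G,X)$. Hence $R_p(\A_\G,X)\ge(\log_\Delta n-O(1))/D$. Since $\Gamma_p$ is nondecreasing, \eqref{eq:two terms} gives $\Gamma_p(k)\le\frac2\pi\log k+12p+O(1)$ for all $k\ge1$, and we obtain the following bound.

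\begin{corollary}\label{cor:graphs}
If a connected $\Delta$-regular graph $\G$ on $n$ vertices embeds into $\ell_p(X)$ with average distortion $D$, then
$$
\dim(X)\gtrsim e^{-6\pi p}\,n^{\frac{\pi(1-\lambda_2(\A_\G))}{2D\log\Delta}}.
$$
\end{corollary}

\subsection{Earlier work}
Linial, London and Rabinovich~\cite{LLR95} showed that embedding an $n$-vertex bounded-degree expander with distortion $D$ requires dimension at least of order $(\log n)^2/D^2$. Matou\v sek~\cite{Mat96} constructed $n$-point metric spaces that require dimension $n^{\Omega(1/D)}$, which matches the upper bound of Johnson, Lindenstrauss and Schechtman~\cite{JLS87} up to the constant in the exponent. Naor~\cite{Nao17} proved that all bounded-degree expanders are such spaces. His argument used complex interpolation. Proofs without interpolation appear in~\cite[Section~5]{Nao18} and~\cite{Esk22}. More recent work treats superlogarithmic distortion~\cite{AT25}, random graphs with general metric targets~\cite{ADTT25}, and Banach lattices of finite cotype~\cite{Pol26}. All of these results are stated up to unspecified constant factors.

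The strongest earlier version of~\eqref{eq:main} that we know of is~\cite[Theorem~9]{Nao21}, which says that $\Gamma_p(k)\lesssim p\log k$. It yields Corollary~\ref{cor:graphs} with an exponent of order $(1-\lambda_2(\A_\G))/(pD\log\Delta)$. This dependence on $p$ was expected to be sharp. Indeed, \cite[Conjecture~11]{Nao21} states that for some universal $C$ and all $p,D\ge1$ and $n\ge n_0(p,D)$, every $n$-point metric space embeds with bi-Lipschitz distortion $D$ into $\ell_p(X)$ for some $X$ with $\dim(X)\le n^{C/(pD)}$. Theorem~\ref{thm:two terms} replaces $p\log k$ by $p+\log k$. By Corollary~\ref{cor:graphs}, bounded-degree expanders violate the conjecture once $p$ is large enough in terms of $C$.

\subsection{Roadmap}
Section~\ref{sec:main} contains an overview and a short proof of~\eqref{eq:main}. Section~\ref{sec:series} solves an extremal problem for power series. From it we deduce the upper bounds in Theorems~\ref{thm:two terms} and~\ref{thm:fixed} in Section~\ref{sec:upper}. The lower bounds, and with them the optimality of $\pi/2$, are in Section~\ref{sec:lower}. Corollary~\ref{cor:john} is proved in Section~\ref{sec:john}, and Section~\ref{sec:discussion} describes what remains open.

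\section{Proof of the inequality in Theorem~\ref{thm:main}}\label{sec:main}

We first fix notation that is used throughout. Let $\A$ be reversible with respect to $\mu$, and let $\dim(X)\le k$. Put $\delta=1-\lambda_2(\A)\in(0,2]$ and $\LL=(\I-\A)/\delta$. Matrices act on functions $f:[n]\to X$ in the usual way. We write $\E f=\sum_i\mu_if(i)$, we denote the norm of $L_p(\mu;X)$ by $\|\cdot\|_p$, and we set
$$
\cE_p(f)=\bigg(\sum_{i,j}\mu_ia_{ij}\|f(i)-f(j)\|^p\bigg)^{\frac1p}.
$$
By convexity, $\|(\I-\A)f\|_p\le\cE_p(f)$, and every $\mu$-reversible stochastic matrix is a contraction of $L_p(\mu;X)$. This applies in particular to $e^{-t\LL}$ for $t\ge0$.

By John's theorem~\cite{Joh48}, $X$ carries a Euclidean norm with $|x|\le\|x\|\le\sqrt k|x|$. Applying the spectral theorem in this norm, we see that if $\B$ is self-adjoint on $L_2(\mu)$ and preserves the real functions of mean zero, and if $|\eta|\le\e$ on its spectrum on that subspace, then
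\begin{equation}\label{eq:john}
\forall\,f:[n]\to X,\qquad\|\eta(\B)(f-\E f)\|_2\le\e\sqrt k\,\|f\|_2.
\end{equation}

\subsection{Overview}
Suppose that $\E f=0$, and write $f=\int_0^Te^{-t\LL}\LL f\ud t+e^{-T\LL}f$. The first term has norm at most $T\|\LL f\|_2$. By~\eqref{eq:john}, the second is negligible once $T$ slightly exceeds $\log\sqrt k$. The idea of running the chain until its Euclidean decay overcomes the loss in John's theorem comes from~\cite{Nao18}, and in this form it gives~\eqref{eq:main} with $1-o(1)$ in place of $\pi/2$.

This argument makes no use of the fact that the spectrum is real. To exploit that, we replace $\1_{[0,T]}$ by an oscillating weight of the same total mass. Its Laplace transform approximates $1/s$ on the half-line $[1,\infty)$ with error of order $e^{-\pi T/2}$, rather than $e^{-T}$. In discrete time the corresponding task is to approximate $1/(1-z)$ on $[-\lambda,\lambda]$ by a power series whose coefficients have small $\ell_1$ norm.

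For the converse we must show that no other argument can do better. The dual of the approximation problem provides a Lipschitz sequence $g(t)=\int z^t\ud\nu(z)$, where $\nu$ is a signed measure on $[-\lambda,\lambda]$. We construct a graph with $\lambda_*\approx\lambda$ on which a substitute for $z^{\mathrm{dist}(x,y)}$ is positive definite for \emph{every} $z\in[-\lambda,\lambda]$. Integration against $\nu$ gives a Lipschitz kernel whose approximate rank is about $\|\nu\|^2$, and the rows of this kernel are the desired vectors.

\subsection{An oscillating weight}
The next lemma is a classical application of Sturm comparison; compare~\cite{Mak52}.

\begin{lemma}\label{lem:sturm}
Let $V:\R\to\R$ be continuous and strictly increasing. Suppose that $y''=Vy$, and that $y$ is positive and integrable near $+\infty$. Then $\int_x^\infty y>0$ for every $x\in\R$.
\end{lemma}

\begin{proof}
The zeros of $y$ are simple and isolated, and they cut $\R$ into intervals on which $y$ has alternating signs. The rightmost interval carries the positive sign. So it suffices to show that, for every zero $x_0$, the integral of $|y|$ over the interval to the left of $x_0$ is smaller than its integral over the interval to the right.

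The functions $y_\pm(t)=\pm y(x_0\pm t)/y'(x_0)$ vanish at $0$ with derivative $1$, and
$$
(y_+'y_--y_+y_-')'(t)=\big(V(x_0+t)-V(x_0-t)\big)y_+(t)y_-(t).
$$
Thus $y_+/y_-$ increases strictly from the value $1$ as long as both functions are positive. Consequently $y_+>y_-$ from $0$ up to the first positive zero of $y_-$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:weight}
For every $a>0$ there is $Q:(0,\infty)\to(0,\infty)$ such that $\int_0^\infty Q\le a$ and
$$
\forall\,s\ge1,\qquad\bigg|1-s\int_0^\infty Q(t)e^{-st}\ud t\bigg|\le2e^{-\frac{\pi a}2}.
$$
\end{lemma}

\begin{proof}
Let $K(t)=K_{ia}(t)=\int_0^\infty e^{-t\cosh u}\cos(au)\ud u$ be the modified Bessel function of order $ia$; see~\cite[\S10.45]{DLMF}. It is absolutely integrable on $(0,\infty)$, it satisfies $K(t)\sim\sqrt{\pi/(2t)}\,e^{-t}$ as $t\to\infty$, and $y(x)=K(e^x)$ solves $y''=(e^{2x}-a^2)y$. By Lemma~\ref{lem:sturm}, the function
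$$
Q(t)=\frac{2a\sinh(\pi a/2)}\pi\int_t^\infty\frac{K(u)}u\ud u
$$
is positive. A classical integral~\cite[3.983.1]{GR07} gives, for $0<\theta<\pi$,
$$
\int_0^\infty K(t)e^{-t\cos\theta}\ud t=\int_0^\infty\frac{\cos(au)}{\cos\theta+\cosh u}\ud u=\frac{\pi\sinh(a\theta)}{\sin\theta\,\sinh(\pi a)}.
$$
By Fubini's theorem and the case $\theta=\pi/2$, we have $\int_0^\infty Q=a\tanh(\pi a/2)\le a$. Next, let $s=\cos\theta$ with $0<\theta<\pi/2$. Since $(1-e^{-su})/u=\int_\theta^{\pi/2}e^{-u\cos\vartheta}\sin\vartheta\ud\vartheta$, Fubini's theorem gives
$$
s\int_0^\infty Q(t)e^{-st}\ud t=\frac a{\cosh(\pi a/2)}\int_\theta^{\frac\pi2}\sinh(a\vartheta)\ud\vartheta=1-\frac{\cosh(a\theta)}{\cosh(\pi a/2)}.
$$
Both sides are holomorphic in $\theta$ on the strip $|\Re\theta|<\pi/2$, so the identity holds there. Take $\theta=iv$ with $v\in\R$. Then $s=\cosh v$ and $|\cosh(a\theta)|=|\cos(av)|\le1$.
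\end{proof}

\subsection{Completion of the proof of~\eqref{eq:main}}
Here $\mu$ is uniform and $k=\dim(X)$. Put $f(i)=x_i$, and translate the vectors so that $\E f=0$. Let $Q$ be as in Lemma~\ref{lem:weight}, and let $\eta(s)=1/s-\int_0^\infty Q(t)e^{-st}\ud t$. On functions of mean zero the spectrum of $\LL$ lies in $[1,\infty)$, where $|\eta|\le2e^{-\pi a/2}$. We have
$$
f=\int_0^\infty Q(t)e^{-t\LL}\LL f\ud t+\eta(\LL)\LL f.
$$
By~\eqref{eq:john}, it follows that $\|f\|_2\le(a+2\sqrt ke^{-\pi a/2})\|\LL f\|_2$. Choosing $a=\frac2\pi\log(\pi\sqrt k)$, we get
$$
\bigg(\frac1{n^2}\sum_{i,j}\|x_i-x_j\|^2\bigg)^{\frac12}\le2\|f\|_2\le\frac{2\log(\pi^2e^2k)}{\pi\delta}\bigg(\frac1n\sum_{i,j}a_{ij}\|x_i-x_j\|^2\bigg)^{\frac12}.
$$
This rearranges to~\eqref{eq:main}.\qed

\section{An extremal problem for power series}\label{sec:series}

In the following proposition $\|\nu\|$ denotes total variation. Its two parts are dual to each other.

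\begin{proposition}\label{prop:series}
For every $\lambda_0\in(0,1)$ there are $c,C,N_0>0$ with the following property. Let $N\ge N_0$ and $\lambda_0\le\lambda\le e^{-1/N}$. Write $J=[-\lambda,\lambda]$ and $\Lambda=\Lambda(\lambda)$.
\begin{enumerate}
\item[(i)] There is a power series $q(z)=\sum_{t\ge0}q_tz^t$ with real coefficients such that
$$
\sum_{t\ge0}|q_t|\le\frac{N-cN^{1/3}}\Lambda\qquad\text{and}\qquad\max_{z\in J}|1-(1-z)q(z)|\le e^{-N}.
$$
\item[(ii)] There is a signed measure $\nu$ on $J$ with $\|\nu\|\le e^N$ whose moments $g(t)=\int z^t\ud\nu(z)$ satisfy
$$
g(0)\ge\frac{N-CN^{1/3}}\Lambda\qquad\text{and}\qquad|g(t)-g(t+1)|\le1\quad\text{for }t=0,1,2,\ldots
$$
\end{enumerate}
\end{proposition}

In this section the implicit constants may depend on $\lambda_0$, and $N$ is large in terms of $\lambda_0$. With $\sigma=\sinh(\log(1/\lambda))$ as in~\eqref{eq:Lambda}, we have $1/N\lesssim\sigma\asymp\Lambda\asymp1-\lambda\le1$.

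\subsection{A conformal map}
Both parts use a power of the conformal map from the unit disc slit along $J$ onto an annulus. This device is familiar from rational approximation; see e.g.~\cite{Gan76}. On the domain $\Omega=\{|z|<1/\lambda\}\smallsetminus J$ define, using principal square roots,
$$
\omega(z)=\frac{1-\lambda^2}{z\sqrt{1-\lambda^2z^{-2}}\sqrt{1-\lambda^2z^2}}.
$$
This function is holomorphic. For $\theta\in\R$ and $|v|<\log(1/\lambda)$,
\begin{equation}\label{eq:omega}
e^{i\theta}\omega(e^{i\theta})=\Big(1+\frac{\sin^2\theta}{\sigma^2}\Big)^{-\frac12},\qquad\max_{|z|=e^v}|z\omega(z)|=e^v\omega(e^v)=\Big(1-\frac{\sinh^2v}{\sigma^2}\Big)^{-\frac12}.
\end{equation}
The substitution $\sinh v=\sigma\sin\theta$ shows that
\begin{equation}\label{eq:Lambda2}
\int_\lambda^1\omega(x)\ud x=\int_0^{\log(1/\lambda)}\Big(1-\frac{\sinh^2v}{\sigma^2}\Big)^{-\frac12}\ud v=\Lambda.
\end{equation}

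Let $\varphi(\theta)=\int_0^\theta(1+\sigma^{-2}\sin^2u)^{-1/2}\ud u$. Since $\varphi(2\pi)\gtrsim\sigma$, we can choose $T$ with $T\varphi(2\pi)\in2\pi\Z$ and
$$
T\Lambda=N+6\log N+O(1)\ \text{ for part (i)},\qquad T\Lambda=N-6\log N+O(1)\ \text{ for part (ii)}.
$$
In both cases $T\asymp N/\sigma\lesssim N^2$. The condition on $T\varphi(2\pi)$ ensures that
$$
\Psi(z)=\exp\bigg(T\int_1^z\omega\bigg)
$$
is single-valued on $\Omega$. It satisfies $\Psi(\bar z)=\overline{\Psi(z)}$, $\Psi(e^{i\theta})=e^{iT\varphi(\theta)}$ and $\Psi'(1)=T$.

For $|z|\le1$ we have $|\omega(z)|\le|z^2-\lambda^2|^{-1/2}\le(\lambda\,\mathrm{dist}(z,J))^{-1/2}$. Hence $\Psi$ has continuous boundary values on each side of $J$. The boundary values of $\omega$ on $(-\lambda,\lambda)$ are purely imaginary, so by~\eqref{eq:Lambda2} those of $\Psi$ have modulus $e^{-T\Lambda}$. Let $\cC$ be the positively oriented curve $\{\mathrm{dist}(z,J)=T^{-2}\}$. Integrating the bound on $|\omega|$ along shortest segments to $J$, we obtain
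\begin{equation}\label{eq:contour}
\forall\,z\in\cC,\qquad|\Psi(z)|\asymp e^{-T\Lambda}\qquad\text{and}\qquad|z|\le\frac{1+\lambda}2.
\end{equation}

The behavior of $\Psi$ near $1$ is described by
$$
T_0=\lfloor T\rfloor,\qquad\rho(\theta)=T\varphi(\theta)-T_0\theta,\qquad w=\Big(\frac T{2\sigma^2}\Big)^{\frac13}\asymp\frac{N^{1/3}}\Lambda.
$$
Thus $z^{-T_0}\Psi(z)=e^{i\rho(\theta)}$ for $z=e^{i\theta}$. Both $w$ and $\sigma w$ tend to infinity with $N$, so we may assume that $w\ge1$ and $1+1/w<1/\lambda$. Differentiation gives $\varphi'(0)=1$, $\varphi''(0)=0$ and $|\varphi'''|\le4/\sigma^2$. Therefore
\begin{equation}\label{eq:rho}
\rho(0)=\rho''(0)=0,\qquad|\rho'(0)|\le1,\qquad\sup_\R|\rho'''|\le8w^3.
\end{equation}
Also, $\varphi'(\theta)=1-\theta^2/(2\sigma^2)+O(\theta^4/\sigma^4)$, and hence for $y\in\R$,
\begin{equation}\label{eq:cubic}
\rho\Big(\frac yw\Big)=-\frac{y^3}3+O\Big(\frac{|y|}w+\frac{|y|^5}{(\sigma w)^2}\Big).
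\end{equation}
A cubic phase leads to the Airy function, as it does for the coefficients of powers of a Blaschke factor~\cite{BFZ24}. This is the source of the term $N^{1/3}$.

\subsection{Proof of part (i)}
Let $\e\in(0,1]$ be a universal constant, to be chosen below. On the annulus $\lambda<|z|<1+1/w$ consider the Laurent expansion, with real coefficients,
$$
u(z)=\frac{1-\Psi(z)}{1-z}-\frac{\e w\Psi(z)}{1+w(1-z)}=\sum_{t\in\Z}q_tz^t,
$$
and put $q(z)=\sum_{t\ge0}q_tz^t$. We can write $u=(1-\Psi\Theta)/(1-z)$, where $\Theta=1+\e w(1-z)/(1+w(1-z))$ has modulus at most $2$ on the unit disc. Move the contour in Cauchy's formulas from the unit circle to $\cC$. For $z\in J$ and $t<0$ this gives
$$
q(z)=\frac1{1-z}-\frac1{2\pi i}\oint_\cC\frac{\Psi(\zeta)\Theta(\zeta)}{(1-\zeta)(\zeta-z)}\ud\zeta,\qquad q_t=-\frac1{2\pi i}\oint_\cC\frac{\Psi(\zeta)\Theta(\zeta)}{1-\zeta}\zeta^{-t-1}\ud\zeta.
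$$
By~\eqref{eq:contour}, on $J$ we have $|1-(1-z)q(z)|\lesssim e^{-T\Lambda}T^2/(1-\lambda)\lesssim e^{-N}/N$. This proves the second assertion of (i). Likewise $\sum_{t<0}|q_t|\le1$. Write $x_-=\max\{-x,0\}$. Since $\sum_{t\in\Z}q_t=u(1)=T-\e w$,
\begin{equation}\label{eq:l1}
\sum_{t\ge0}|q_t|\le T-\e w+1+2\sum_{t\ge0}(q_t)_-.
\end{equation}
It remains to show that the negative coefficients contribute little.

Define real sequences by the following expansions on the same annulus:
\begin{equation}\label{eq:alpha beta}
\sum_{j\in\Z}\alpha_jz^j=\frac{1-z^{-T_0}\Psi(z)}{1-z},\qquad\sum_{j\in\Z}\beta_jz^j=\frac{wz^{-T_0}\Psi(z)}{1+w(1-z)}.
\end{equation}
Then $q_{T_0+j}=\1_{\{j<0\}}+\alpha_j-\e\beta_j$ for $j\ge-T_0$. In terms of the step functions $\alpha(x)=\alpha_{\lfloor wx\rfloor}$ and $\beta(x)=\beta_{\lfloor wx\rfloor}$, this gives
\begin{equation}\label{eq:negative}
\frac1w\sum_{t\ge0}(q_t)_-\le\int_\R\big(\1_{(-\infty,0)}+\alpha-\e\beta\big)_-.
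\end{equation}
We compute the limit of the right side as $N\to\infty$, with $\lambda$ varying arbitrarily in its permitted range.

With the convention $\widehat h(y)=\int h(x)e^{ixy}\ud x$, we have
$$
\widehat\alpha(y)=\frac{e^{i\rho(y/w)}-1}{iy},\qquad\widehat\beta(y)=\frac{e^{i\rho(y/w)}}{iy}\cdot\frac{w(e^{iy/w}-1)}{1+w(1-e^{iy/w})}.
$$
Both functions are $O(1/(1+|y|))$; for the first one use~\eqref{eq:rho}. By~\eqref{eq:cubic} they converge pointwise, and hence in $L_2(\R)$, to $(e^{-iy^3/3}-1)/(iy)$ and $e^{-iy^3/3}/(1-iy)$, respectively.

We use the following standard facts about the Airy function~\cite[Chapter~9]{DLMF}. It solves $\Ai''(x)=x\Ai(x)$, it is positive and rapidly decreasing on $(0,\infty)$, and its distributional Fourier transform is $e^{-iy^3/3}$. Moreover, $S(x)=\int_x^\infty\Ai$ satisfies $S(x)=1+O(|x|^{-3/4})$ as $x\to-\infty$. Thus $S-\1_{(-\infty,0)}$ belongs to $L_2(\R)$, and by differentiating it we find that its Fourier transform is $(e^{-iy^3/3}-1)/(iy)$. By Plancherel's theorem,
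\begin{equation}\label{eq:limit}
\alpha\to S-\1_{(-\infty,0)}\qquad\text{and}\qquad\beta\to\beta_\infty\qquad\text{in }L_2(\R),
\end{equation}
where $\beta_\infty$ is a fixed function.

The convergence in~\eqref{eq:limit} also holds in $L_1(0,\infty)$. To see this, consider the circle $|z|=e^{1/(2w)}$, whose radius is at most $1+2/(3w)$. Integrating the second formula in~\eqref{eq:omega} along radii gives $\log|\Psi(z)|\le T/(2w)+O(T/(\sigma^2w^3))$ there. Hence $|z^{-T_0}\Psi(z)|\lesssim1$. On this circle we also have $|1+w(1-z)|\ge1/3$, and so $w|1-z|\le4|1+w(1-z)|$. Both functions in~\eqref{eq:alpha beta} are therefore $O(1/|1-z|)$ on it. Parseval's identity yields
$$
\sum_{j\in\Z}(\alpha_j^2+\beta_j^2)e^{j/w}\lesssim\frac1{e^{1/w}-1}\le w.
$$
Thus $\int e^x(\alpha^2+\beta^2)\ud x\lesssim1$. By Cauchy--Schwarz, $\int_M^\infty(|\alpha|+|\beta|)\lesssim e^{-M/2}$ for all $M>0$. Together with~\eqref{eq:limit}, this proves the convergence in $L_1(0,\infty)$.

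On the negative half-line, the functional $h\mapsto\int(1+h)_-$ is continuous on $L_2$, because $|(1+a)_--(1+b)_-|\le|a-b|(|a|+|b|)$ for $a,b\in\R$. So the right side of~\eqref{eq:negative} converges to $\int_\R(S-\e\beta_\infty)_-$.

By Lemma~\ref{lem:sturm}, $S$ is positive everywhere, and consequently $s_0=\inf_{x\le0}S(x)>0$. We claim that
$$
\frac1\e\int_\R(S-\e\beta_\infty)_-\le\int_\R|\beta_\infty|\1_{\{\e|\beta_\infty|>S\}}\longrightarrow0\qquad\text{as }\e\to0.
$$
Indeed, the last integrand tends to zero pointwise, and it is dominated by $|\beta_\infty|$ on $(0,\infty)$ and by $\beta_\infty^2/s_0$ on $(-\infty,0)$. Fix $\e$ so that $\int_\R(S-\e\beta_\infty)_-\le\e/8$. For large $N$, \eqref{eq:l1} and~\eqref{eq:negative} then give $\sum_{t\ge0}|q_t|\le T-\e w/2$. Since $T\Lambda=N+O(\log N)$ and $w\Lambda\asymp N^{1/3}$, part (i) follows.\qed

\subsection{Proof of part (ii)}
The Laurent coefficients of $1/((1-z)\Psi(z))$ approximate a step function, but they overshoot it. We remove the overshoot by averaging over a random shift with a heavy tail.

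For $W\ge w$, the function $\psi_W(z)=(1+W(1-z))^{-8}$ is the probability generating function of a sum of eight independent geometric random variables on $\{0,1,\ldots\}$, each of mean $W$. Let $W_0=Kw$, where $K\ge1$ is a large constant. Take $W$ to be random, with $\Pr[W>uW_0]=u^{-2}$ for $u\ge1$. Let $Z$ be a random variable whose generating function given $W$ is $\psi_W$, and put $\psi=\E\psi_W$. Then $\E Z=8\E W=16W_0$. If $j\ge0$ and $W\ge j$, then $\Pr[Z>j\mid W]\ge(1+1/W)^{-j-1}\ge e^{-2}$. Hence
\begin{equation}\label{eq:tail}
\forall\,j\in\Z,\qquad\Pr[Z>j]\ge e^{-2}\min\{1,W_0^2/j^2\}.
\end{equation}

For integers $t\ge0$ define
$$
g(t)=\frac1{2\pi i}\oint_\cC\frac{\psi(z)z^t}{\Psi(z)(1-z)^2}\ud z.
$$
By shrinking the contour onto $J$, we see that $g$ is the moment sequence of the measure $\nu$ on $J$ with density
$$
\frac{\psi(x)}{2\pi i(1-x)^2}\bigg(\frac1{\Psi(x-i0)}-\frac1{\Psi(x+i0)}\bigg).
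$$
This density is real, and $\|\nu\|\le e^{T\Lambda}/(1-\lambda)^2\le e^N$.

Put $j=T_0-1-t$. Splitting $z^t/\Psi=z^{-j-1}+z^{-j-1}(z^{T_0}/\Psi-1)$, we get
\begin{equation}\label{eq:increments}
g(t)-g(t+1)=\Pr[Z\le j]+\E\,e_W(j),
\end{equation}
where $e_W(j)$ is the $j$th Fourier coefficient of the smooth $2\pi$-periodic function
$$
H_W(\theta)=\frac{e^{-i\rho(\theta)}-1}{1-e^{i\theta}}\psi_W(e^{i\theta}).
$$
To bound these coefficients, write for $|y|\le\pi W$
$$
H_W\Big(\frac yW\Big)=W\cdot\frac{e^{-i\rho(y/W)}-1}y\cdot\frac{y/W}{1-e^{iy/W}}\cdot\psi_W(e^{iy/W}).
$$
We estimate the derivatives in $y$ of orders $0,1,2$ of the last three factors. By~\eqref{eq:rho} and $W\ge w\ge1$, the first three derivatives of $\rho(y/W)$ are $O((w/W)(1+|y|)^2)$. So the first three derivatives of $h(y)=e^{-i\rho(y/W)}$ are $O((w/W)(1+|y|)^6)$. The first factor equals $\int_0^1h'(uy)\ud u$, and therefore it obeys the same bound. The second factor and its derivatives are $O(1)$. The third factor and its derivatives are $O((1+|y|)^{-8})$, because $|1+W(1-e^{iy/W})|\gtrsim1+|y|$. It follows that $\int_{-\pi}^\pi|H_W|\lesssim w/W$ and $\int_{-\pi}^\pi|H_W''|\lesssim wW$. Hence
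\begin{equation}\label{eq:error}
\E|e_W(j)|\lesssim\E\min\Big\{\frac wW,\frac{wW}{j^2}\Big\}\le\frac2K\min\Big\{1,\frac{W_0^2}{j^2}\Big\},
\end{equation}
with an implicit constant that does not depend on $K$.

By~\eqref{eq:tail} and~\eqref{eq:error}, we can fix $K$ so that $\E|e_W(j)|\le\Pr[Z>j]$ for all $j\in\Z$. Then~\eqref{eq:increments} gives
$$
-1\le1-2\Pr[Z>j]\le g(t)-g(t+1)\le1.
$$
Since $g(t)\to0$ as $t\to\infty$, summing~\eqref{eq:increments} over $t\ge0$ gives
$$
g(0)\ge\sum_{j=0}^{T_0-1}\big(1-2\Pr[Z>j]\big)-\sum_{j<0}\E|e_W(j)|\ge T_0-2\E Z-O(W_0)\ge T-O(w).
$$
This is at least $(N-CN^{1/3})/\Lambda$.\qed

\section{The upper bounds in Theorems~\ref{thm:two terms} and~\ref{thm:fixed}}\label{sec:upper}

We use the notation of Section~\ref{sec:main}. The task is to pass from $p=2$ to other exponents without losing a constant factor.

\subsection{Scalar inequalities}
If $1\le p\le2$, then $(\R,|s-t|^{p/2})$ embeds isometrically into a Hilbert space~\cite{Sch38}. So the variational characterization of $\lambda_2(\A)$ gives
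\begin{equation}\label{eq:schoenberg}
\forall\,u:[n]\to\R,\qquad\sum_{i,j}\mu_i\mu_j|u(i)-u(j)|^p\le\frac1\delta\cE_p(u)^p.
\end{equation}
For $p\ge2$ we recall Matou\v sek's extrapolation argument~\cite{Mat97}. Choose $b\in\R$ so that the function $v=\sign(u-b)|u-b|^{p/2}$ has mean zero. We have
$$
|v(i)-v(j)|\le\frac p2|u(i)-u(j)|\max\{|u(i)-b|,|u(j)-b|\}^{\frac p2-1}.
$$
By H\"older's inequality, $2\delta\|u-b\|_p^p\le\cE_2(v)^2\le\frac{p^2}2\cE_p(u)^2\|u-b\|_p^{p-2}$. Hence $\|u-\E u\|_p\le2\|u-b\|_p\le p\,\cE_p(u)/\sqrt\delta$. Since $\delta\le2$, the two ranges combine to give
\begin{equation}\label{eq:scalar}
\forall\,p\ge1,\qquad\|u-\E u\|_p\le\frac{2p}\delta\cE_p(u).
\end{equation}

\subsection{Truncation}
The next lemma reduces all values of $p$ to one inequality with a small error term.

\begin{lemma}\label{lem:truncate}
Suppose that $M\ge0$, $N\ge18$, and that every $h:[n]\to X$ satisfies
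\begin{equation}\label{eq:weak}
\|h-\E h\|_1\le M\cE_1(h)+N^{-2}\|h\|_\infty.
\end{equation}
Then $R_p(\A,X)\le2(1+18/N)M+12p/\delta$ for every $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
The map $x\mapsto x/(1+\|x\|)$ is $1$-Lipschitz on any normed space. Indeed, if $a=\|x\|\ge b=\|y\|$, then
$$
\Big\|\frac x{1+a}-\frac y{1+b}\Big\|=\Big\|\frac{x-y}{1+a}-\frac{(a-b)y}{(1+a)(1+b)}\Big\|\le\frac{1+2b}{(1+a)(1+b)}\|x-y\|\le\|x-y\|.
$$
Let $f:[n]\to X$ be nonzero with $\E f=0$. Put $u(i)=\|f(i)\|$, $m=\E u$, $r=Nm$ and $h=f/(1+u/r)$. Then $\cE_1(h)\le\cE_1(f)$ and $\|h\|_\infty\le r$.

The function $v(i)=\|f(i)-h(i)\|$ equals $u^2/(r+u)$. This is a $1$-Lipschitz function of $u$, so $\cE_1(v)\le\cE_1(f)$. Also, $v\le4m/N$ on the set $\{u\le2m\}$, which has measure at least $1/2$. By~\eqref{eq:schoenberg} with $p=1$,
$$
\E v-\frac{4m}N\le2\sum_{i,j}\mu_i\mu_j\max\{v(i)-v(j),0\}\le\frac{\cE_1(f)}\delta.
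$$
Combining this with~\eqref{eq:weak}, we get
$$
m\le\|h-\E h\|_1+2\E v\le\Big(M+\frac2\delta\Big)\cE_1(f)+\frac{9m}N.
$$
Thus $m\le(1+18/N)(M+2/\delta)\cE_p(f)$. Finally, by~\eqref{eq:scalar},
$$
\bigg(\sum_{i,j}\mu_i\mu_j\|f(i)-f(j)\|^p\bigg)^{\frac1p}\le2\|u\|_p\le2m+\frac{4p}\delta\cE_p(f).
$$
The lemma follows, because $8+4p\le12p$.
\end{proof}

\subsection{Completion of the proofs}
Let $k$ be large and put $N=\frac12\log k+2\log\log k$, so that $\sqrt ke^{-N}\le N^{-2}$. Let $\lambda$ and $q$ be as in Proposition~\ref{prop:series}(i), and put $\eta(z)=1-(1-z)q(z)$. Suppose that $\B$ is a $\mu$-reversible stochastic matrix with $\lambda_*(\B)\le\lambda$. Every $h:[n]\to X$ satisfies $h-\E h=q(\B)(\I-\B)h+\eta(\B)(h-\E h)$. By~\eqref{eq:john},
\begin{equation}\label{eq:B}
\|h-\E h\|_1\le\frac{N-cN^{1/3}}{\Lambda(\lambda)}\|(\I-\B)h\|_1+N^{-2}\|h\|_\infty.
\end{equation}

For Theorem~\ref{thm:fixed}, take $\lambda_0=\lambda$ and $\B=\A$. Lemma~\ref{lem:truncate} gives
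$$
\Gamma_p(k,\lambda)\le\frac{2N-2cN^{1/3}+36}{\Lambda(\lambda)}+\frac{12p}{1-\lambda},
$$
which implies the required upper bound when $k\ge k_0(\lambda,p)$.

For Theorem~\ref{thm:two terms}, take $\lambda_0=1/2$, $\lambda=e^{-1/N}$ and $\B=e^{-\LL/N}$. Since $\I-\B=\int_0^{1/N}e^{-t\LL}\LL\ud t$, we have $\|(\I-\B)h\|_1\le\cE_1(h)/(N\delta)$. Here $\sigma=\sinh(1/N)$, so~\eqref{eq:Lambda} gives
\begin{equation}\label{eq:near one}
N\Lambda(e^{-1/N})=\frac\pi2+O(N^{-2}).
\end{equation}
By Lemma~\ref{lem:truncate}, $\delta R_p(\A,X)\le\frac4\pi(N-cN^{1/3})+O(1)+12p$. This implies the upper bound in~\eqref{eq:two terms}, with a smaller value of $c$.\qed

\section{The extremal examples}\label{sec:lower}

The following proposition turns a Lipschitz moment sequence into a graph and a norm. Quotients by codes were used as metric examples by Khot and Naor~\cite{KN06}. The correspondence between local tests for a code and embeddings of its coset graph was developed by Gopalan, Vadhan and Zhou~\cite{GVZ14}. What we need here is a whole family of tests, indexed by $z\in[-\lambda,\lambda]$, whose acceptance probabilities are known with exponentially small error.

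\begin{proposition}\label{prop:graph}
Let $\lambda\in(0,1)$, and let $\ell\ge30/\lambda$ be an integer with $\lambda+4/\ell<1$. Let $\nu$ be a signed measure on $[-\lambda,\lambda]$ with $\|\nu\|\le e^{\ell/2}$. Suppose that its moments satisfy $g(0)\ge1$ and $|g(t)-g(t+1)|\le1$ for all $t\ge0$. Then there are a Cayley graph $\G$ and a normed space $X$ such that
$$
\lambda_*(\A_\G)\le\lambda+\frac4\ell,\qquad\dim(X)\le\ell^6\|\nu\|^2,\qquad\inf_{p\ge1}R_p(\A_\G,X)\ge2\Big(1-\frac{13}\ell\Big)g(0).
$$
\end{proposition}

The proof occupies the next three subsections.

\subsection{The graph}
Put $m=\ell^3$, $s=\ell^2$ and $r=\lceil\lambda m\rceil+3s$. Then $4s<r\le(\lambda+4/\ell)m$. Let $\F$ be a field of characteristic $2$ with $m<|\F|\le2m$, and let $\Tr:\F\to\F_2$ be the trace. Choose distinct nonzero elements $t_1,\ldots,t_m\in\F$, and set
$$
V=\F^r,\qquad v_i=(t_i,t_i^2,\ldots,t_i^r)\in V,\qquad\Sigma=\{av_i:\ i\in[m],\ \Tr(a)=1\}.
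$$
Any $r$ of the vectors $v_i$ are linearly independent. Let $\G$ be the Cayley graph of the additive group $V$ with respect to $\Sigma$.

The characters of $V$ are $\chi_\xi(x)=(-1)^{\Tr\langle\xi,x\rangle}$ for $\xi\in V$, where $\langle\xi,x\rangle=\sum_j\xi_jx_j$. For $y\in\F$, the average of $(-1)^{\Tr(ay)}$ over $\{a:\Tr(a)=1\}$ equals $\1_{\{y=0\}}-\1_{\{y=1\}}$. So the eigenvalue of $\A_\G$ at $\chi_\xi$ is
$$
\frac{|\{i:\langle\xi,v_i\rangle=0\}|-|\{i:\langle\xi,v_i\rangle=1\}|}m.
$$
If $\xi\ne0$, then $\langle\xi,v_i\rangle$ is the value at $t_i$ of a nonconstant polynomial of degree at most $r$. Both sets then have size at most $r$, and hence $\lambda_*(\A_\G)\le r/m\le\lambda+4/\ell$.

Call $e\in\F^m$ a \emph{representation} of $x\in V$ if $x=\sum_ie_iv_i$. In this section $|x|$ denotes the least size of the support of a representation of $x$. This quantity is subadditive, and it equals $1$ on $\Sigma$. Moreover,
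\begin{equation}\label{eq:ball}
|\{x\in V:\ |x|\le2s\}|\le(m|\F|)^{2s}\le|\F|^{4s}\le|V|/m.
\end{equation}

\subsection{Positive definite functions}
To each $e\in\F^m$ we attach a random integer $\tau(e)=\tau_1+\ldots+\tau_m$ with independent summands. If $e_i=0$, then $\tau_i=0$. If $\Tr(e_i)=1$, then $\tau_i=1$. In the remaining case, $\tau_i=0$ with probability $\lambda/(1+\lambda)$, and $\tau_i=2$ otherwise.

\begin{lemma}\label{lem:kernels}
For each $z\in[-\lambda,\lambda]$ there is a function $\kappa_z:V\to\R$, depending continuously on $z$, with the following properties.
\begin{enumerate}
\item[(a)] It is a linear combination of characters with nonnegative coefficients of sum at most $1$.
\item[(b)] If $e$ represents $x$ and $|\supp e|\le s$, then $|\kappa_z(x)-\E z^{\tau(e)}|\le2\exp(-\ell)$.
\item[(c)] If $|x|\ge s$, then $|\kappa_z(x)|\le2\exp(-\ell)$.
\end{enumerate}
\end{lemma}

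\begin{proof}
Let $b=(\lambda+z^2)/(1+\lambda)$. Then $b\le\lambda$, and $b-|z|=(\lambda-|z|)(1-|z|)/(1+\lambda)\ge0$. Independently for each $i\in[m]$, set $y_i=0$ with probability $(b+z)/2$, set $y_i=1$ with probability $(b-z)/2$, and otherwise leave $y_i$ undefined. Let $U$ be the set of those $i$ for which $y_i$ is defined. If $|U|\le r-s$, choose $\xi\in V$ uniformly among the solutions of the equations $\langle\xi,v_i\rangle=y_i$, $i\in U$. Define
$$
\kappa_z(x)=\E\big[\1_{\{|U|\le r-s\}}\chi_\xi(x)\big].
$$
This is a polynomial in $z$, and (a) is clear.

We may generate $U$ in two steps. First choose a set $U'\subseteq[m]$ that contains each index independently with probability $b'=\lambda+1/\ell$. Then retain each of its elements independently with probability $b/b'\le1-1/\ell$. Since $r-s\ge b'm+m/\ell$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
\Pr[|U|>r-s]\le\Pr[|U'|>r-s]\le\exp(-2\ell).
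\end{equation}

To prove (b), condition on $U$ and $(y_i)_{i\in U}$, with $|U|\le r-s$. The vectors $v_i$ with $i\in U\cup\supp e$ are linearly independent. So the values $\langle\xi,v_i\rangle$ with $i\in\supp e\smallsetminus U$ are independent and uniform. The conditional expectation of $\chi_\xi(x)$ is therefore $\prod_{i\in\supp e}Y_i$, where $Y_i=(-1)^{\Tr(e_iy_i)}$ for $i\in U$ and $Y_i=0$ for $i\notin U$. Without conditioning, the $Y_i$ are independent. Their mean is $z$ if $\Tr(e_i)=1$, and $b$ otherwise. In both cases $\E Y_i=\E z^{\tau_i}$. Now (b) follows from~\eqref{eq:hoeffding}.

To prove (c), note that the conditional expectation of $\chi_\xi(x)$ vanishes unless $x$ has a representation supported in $U$. Condition on $U'$, and suppose that $|U'|\le r$. Then $x$ has at most one representation supported in $U'$. Its support has size at least $s$, so it is contained in $U$ with probability at most $(1-1/\ell)^s\le\exp(-\ell)$. Together with~\eqref{eq:hoeffding}, this proves (c).
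\end{proof}

\subsection{The norm}
Let $F_0=\int\kappa_z\ud\nu(z)$. Since $2\exp(-\ell)\|\nu\|\le1/\ell$, Lemma~\ref{lem:kernels} shows that $|F_0(x)|\le1/\ell$ when $|x|\ge s$, and that $|F_0(x)-\E g(\tau(e))|\le1/\ell$ when $e$ represents $x$ and $|\supp e|\le s$.

We claim that $|F_0(x+u)-F_0(x)|\le1+2/\ell$ for all $x\in V$ and $u=av_i\in\Sigma$. This is clear if $|x|\ge s$ and $|x+u|\ge s$. By symmetry we may therefore assume that $x$ has a representation $e$ with $|\supp e|<s$. Adding $a$ to $e_i$ produces a representation $e'$ of $x+u$ with $|\supp e'|\le s$. Exactly one of $e_i,e_i'$ has trace $1$. So one of the two corresponding summands $\tau_i$ equals $1$, and the other belongs to $\{0,2\}$. Thus $\tau(e)$ and $\tau(e')$ can be coupled so that they differ by exactly $1$. The claim follows because $g$ is $1$-Lipschitz.

We now reduce the number of characters by Maurey's empirical method~\cite{Pis81}. By Lemma~\ref{lem:kernels}(a), $F_0=\sum_\xi c_\xi\chi_\xi$ with $K=\sum_\xi|c_\xi|\le\|\nu\|$. Note that $\|\nu\|\ge g(0)\ge1$. Let $d=\lfloor\ell^6\|\nu\|^2\rfloor$, sample $\xi_1,\ldots,\xi_d$ independently with probabilities $|c_\xi|/K$, and put $F=\frac Kd\sum_j\sign(c_{\xi_j})\chi_{\xi_j}$. By Hoeffding's inequality and $\ell\ge30$,
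$$
\Pr\Big[\max_V|F-F_0|>\frac1\ell\Big]\le2|V|\exp\Big(-\frac d{2\ell^2K^2}\Big)\le2(2\ell^3)^{\ell^3}\exp\Big(1-\frac{\ell^4}2\Big)<1.
$$
So we can fix a sample for which $F(0)\ge g(0)-2/\ell$ and
\begin{equation}\label{eq:F}
|F(x)|\le\frac2\ell\quad\text{if }|x|\ge s,\qquad|F(x+u)-F(x)|\le1+\frac4\ell\quad\text{if }x\in V,\ u\in\Sigma.
\end{equation}

Let $X\subseteq\R^V$ be the linear span of $\chi_{\xi_1},\ldots,\chi_{\xi_d}$, equipped with the norm
$$
\|\phi\|=\max\Big\{\max_{a\in V}|\phi(a)|,\ \max_{|a+a'|>2s}|\phi(a)-\phi(a')|\Big\}.
$$
The space $X$ is translation invariant, so $f(x)=F(x+\cdot\,)$ defines a map $f:V\to X$.

For $u\in\Sigma$ consider $\phi=f(x+u)-f(x)$. By~\eqref{eq:F}, $|\phi(a)|\le1+4/\ell$ for all $a$, and $|\phi(a)|\le4/\ell$ if $|a+x|>s$. When $|a+a'|>2s$, at least one of $a,a'$ satisfies the latter condition. Hence
$$
\|f(x+u)-f(x)\|\le1+\frac8\ell.
$$
On the other hand, if $|x+y|>2s$, then testing the norm at $(a,a')=(x,y)$ gives
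$$
\|f(x)-f(y)\|\ge2F(0)-2F(x+y)\ge2g(0)-\frac8\ell.
$$
By~\eqref{eq:ball}, this applies to a fraction at least $1-1/m$ of all pairs. So for every $p\ge1$,
$$
R_p(\A_\G,X)\ge\frac{(1-1/m)(2g(0)-8/\ell)}{1+8/\ell}\ge2\Big(1-\frac{13}\ell\Big)g(0).
$$
This proves Proposition~\ref{prop:graph}.\qed

\subsection{The lower bounds}
Let $k$ be large. Put $N=\frac12\log k-10\log\log k$ and $\ell=\lceil N^3\rceil$. Then $e^N\le e^{\ell/2}$ and $\ell^6e^{2N}\le k$.

For Theorem~\ref{thm:fixed}, apply Proposition~\ref{prop:series}(ii) and then Proposition~\ref{prop:graph}, with $\lambda-4/\ell$ in place of $\lambda$ and with $\lambda_0=\lambda/2$. Since $\Lambda$ is smooth and positive on $(0,1)$,
$$
\Gamma_p(k,\lambda)\ge2\Big(1-\frac{13}\ell\Big)\frac{N-CN^{1/3}}{\Lambda(\lambda-4/\ell)}\ge\frac{\log k}{\Lambda(\lambda)}-O_\lambda\big(\sqrt[3]{\log k}\big).
$$

For Theorem~\ref{thm:two terms}, apply the same two propositions with $\lambda=e^{-1/N}$ and $\lambda_0=1/2$. The resulting graph satisfies $1-\lambda_2(\A_\G)\ge1/N-O(1/N^2)$. By~\eqref{eq:near one},
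$$
(1-\lambda_2(\A_\G))R_p(\A_\G,X)\ge\frac4\pi N-O(N^{1/3})\ge\frac2\pi\log k-O\big(\sqrt[3]{\log k}\big).
$$
This completes the proofs of Theorems~\ref{thm:two terms} and~\ref{thm:fixed}.

Finally, $\A_\G$ is symmetric. If~\eqref{eq:main} held with a constant $C'$ in place of $\pi/2$ and with some positive prefactor, then the case $p=2$ of the last display would give $k\ge k^{2C'/\pi-o(1)}$. Hence $C'\le\pi/2$, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{The optimal distortion in the average John theorem}\label{sec:john}

Corollary~\ref{cor:john} follows from Theorem~\ref{thm:two terms} and the identity $D_k^2=\Gamma_1(k)$. This identity is an instance of Naor's duality between nonlinear spectral gaps and average distortion~\cite{Nao14,Nao21}. We include its proof because no constant factor may be lost.

If $F$ is as in the definition of $D_k$, for the measure that gives mass $\mu_i$ to $x_i$, then
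$$
\delta\sum_{i,j}\mu_i\mu_j\|x_i-x_j\|\le\sum_{i,j}\mu_ia_{ij}\|F(x_i)-F(x_j)\|_2^2\le D^2\sum_{i,j}\mu_ia_{ij}\|x_i-x_j\|.
$$
Thus $\Gamma_1(k)\le D_k^2$.

Conversely, suppose first that $\mu$ has finite support $\{x_1,\ldots,x_n\}$, where $n\ge2$, and put $M=\sum_{i,j}\mu_i\mu_j\|x_i-x_j\|$. Let $\mathcal K$ be the compact convex set of matrices $(d_{ij})$ of squared Euclidean distances with $\sum_{i,j}\mu_i\mu_jd_{ij}=M$. Let $(b_{ij})$ be symmetric and nonnegative, with zero diagonal and $\sum_{i,j}b_{ij}\|x_i-x_j\|=1$. For small $\e>0$, the numbers $\e b_{ij}/\mu_i$ are the off-diagonal entries of a $\mu$-reversible stochastic matrix $\A$, possibly with $\lambda_2(\A)=1$. Then
$$
\min_{(d_{ij})\in\mathcal K}\sum_{i,j}b_{ij}d_{ij}=\frac{(1-\lambda_2(\A))M}\e\le\Gamma_1(k).
$$
By the minimax theorem, some $(d_{ij})\in\mathcal K$ satisfies $d_{ij}\le\Gamma_1(k)\|x_i-x_j\|$ for all $i,j$. This defines the required map $F$ on the support of $\mu$. It extends to $X$ by Minty's theorem~\cite{Min70}, which states that a $\frac12$-H\"older map from a subset of a metric space to a Hilbert space extends to the whole space with the same constant.

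If $\mu$ has a finite first moment, approximate it in the $1$-Wasserstein distance by finitely supported measures, and let $F_j$ be the corresponding maps. The kernels $\|F_j(x)-F_j(y)\|_2^2$ are locally equicontinuous and at most $\Gamma_1(k)\|x-y\|$. So a subsequence converges locally uniformly, and the double integrals converge by uniform integrability. By~\cite{Sch38} the limit has the form $\|F(x)-F(y)\|_2^2$, and this $F$ is as required.

If $\mu$ has an infinite first moment, then so does its image under some linear functional of norm one. Compose that functional with an isometric embedding of $(\R,\sqrt{|s-t|})$ into $\ell_2$. This suffices, because two-point examples show that $\Gamma_1(k)\ge1$. Hence $D_k^2\le\Gamma_1(k)$.\qed

\section{Further discussion and open problems}\label{sec:discussion}

Theorem~\ref{thm:fixed} prescribes $\lambda_*(\A)$. Let $\Gamma_p^+(k,\lambda)$ be the analogous supremum under the weaker condition $\lambda_2(\A)\le\lambda$. We have not determined its exact growth rate for a fixed $\lambda$. The following bounds hold.

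\begin{proposition}\label{prop:one sided}
For every $\lambda\in(0,1)$ and $p\in[1,\infty)$,
$$
\frac1{\Lambda(\lambda)}\le\liminf_{k\to\infty}\frac{\Gamma_p^+(k,\lambda)}{\log k}\le\limsup_{k\to\infty}\frac{\Gamma_p^+(k,\lambda)}{\log k}\le\min\bigg\{\frac2{\pi(1-\lambda)},\frac1{\Lambda(\sqrt\lambda)}\bigg\}.
$$
\end{proposition}

\begin{proof}
Only the bound $1/\Lambda(\sqrt\lambda)$ is not contained in Theorems~\ref{thm:two terms} and~\ref{thm:fixed}. Fix $\tau\in(\sqrt\lambda,1)$, and suppose that $\lambda_2(\A)\le\lambda$. The number $r$ of eigenvalues of $\A$ below $-\tau$ is bounded in terms of $\lambda$ and $\tau$. This fact is due to Buhai, Hua, Steurer and V\'ari-Kakas~\cite[Section~4]{BHSV25}, and we recall a proof.

Let the coordinates of $\Phi:[n]\to\R^r$ be orthonormal eigenfunctions for these eigenvalues. Put $H=\Phi\otimes\Phi/|\Phi|$, with $H=0$ where $\Phi=0$, and use the Hilbert--Schmidt norm for its values. Then $\|H\|_2^2=r$. Also $|\E H|\le1$, since $\langle\E H,P\rangle\le\E|P\Phi|\le|P|$ for every $r\times r$ matrix $P$. If $r\ge1$, then by Cauchy--Schwarz,
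$$
1+\lambda r\ge\langle\A H,H\rangle\ge\frac{\langle\A\Phi,\Phi\rangle^2}{\langle\A|\Phi|,|\Phi|\rangle}\ge\tau^2r.
$$
So $r\le1/(\tau^2-\lambda)$.

Let $\mathsf P$ be the product of the $r$ stochastic matrices $(\A-\lambda_j(\A)\I)/(1-\lambda_j(\A))$ with $\lambda_j(\A)<-\tau$. Every $h:[n]\to X$ satisfies $\|h-\mathsf Ph\|_1\le r\cE_1(h)$. The function $\mathsf Ph-\E h$ involves only eigenvalues in $[-\tau,\tau]$, so the proof of~\eqref{eq:B} applies to $\mathsf Ph$, with $\B=\A$ and with $\tau$ in place of $\lambda$. Since $\mathsf P$ is a contraction that commutes with $\A$, we obtain~\eqref{eq:weak} with $M=r+N/\Lambda(\tau)$. Apply Lemma~\ref{lem:truncate}, let $k\to\infty$, and then let $\tau\to\sqrt\lambda$.
\end{proof}

By~\eqref{eq:Lambda2} we have $\Lambda(e^{-t})/t=\int_0^1(1-\sinh^2(tu)/\sinh^2t)^{-1/2}\ud u$, which decreases in $t$. Hence $\Lambda(\lambda)\le2\Lambda(\sqrt\lambda)$. So the two sides of Proposition~\ref{prop:one sided} are always within a factor of $2$, and their ratio tends to $1$ as $\lambda\to1$. In particular, for small $\lambda$ the correct exponent has order $\log(1/\lambda)$ even under the one-sided hypothesis. To improve the lower bound by our method, one would need graphs with $\lambda_2\le\lambda$ that carry the kernels of Lemma~\ref{lem:kernels} for an interval of values $z<-\lambda$.

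Two further questions remain. We do not know whether $(\frac2\pi\log k-\Gamma_p(k))/\sqrt[3]{\log k}$ converges as $k\to\infty$. Also, the degrees of the graphs in Section~\ref{sec:lower} grow with $k$, and we do not claim that the constant in the exponent of Corollary~\ref{cor:graphs} is optimal. It would be interesting to find the best exponent there as a function of both the degree and the spectral gap.

\end{document}
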